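# Continuous symmetries of a $C_2$-cofinite vertex operator algebra

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V=\bigoplus_{n\in\mathbb Z}V_n$ be a vertex operator algebra, so that each $V_n$ is finite-dimensional and $V_n=0$ for $n\ll0$. We write $Y(v,z)=\sum v_nz^{-n-1}$ and $L(n)=\omega_{n+1}$, and $o(v)=v_{\mathrm{wt}\,v-1}$ is the zero mode of a homogeneous vector. If $h\in V_1$, then $o(h)$ is a derivation of all the products of $V$. Noether's principle is the converse: every continuous symmetry should be generated by such a current.

This question is one source of the work of Dong, Li, Mason and Montague [DLMM]. Prompted in part by Montague's study of continuous symmetries [M], they showed that for $V$ of CFT type the radical $J(V)=\{v\mid o(v)=0\}$ equals $J_1(V)+(L(0)+L(-1))V$, where $J_1(V)=J(V)\cap V_1$. Dong and Griess [DG] used this to analyze inner derivations. They also proved that $\mathrm{Aut}\,V$ is an algebraic group when $V$ is finitely generated, and conjectured that all derivations are inner when $V$ is rational of CFT type. Han [H2] has proved the conjecture for simple, rational, $C_2$-cofinite $V$ of CFT type; see also [H1].

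Recall that $V$ is *$C_2$-cofinite* if the span $C_2(V)$ of the vectors $a_{-2}b$ has finite codimension. For such algebras Noether's principle fails once rationality is dropped. The triplet algebra $\mathcal W(p)$ is simple and $C_2$-cofinite and has no vectors of weight one, yet its automorphism group is $PSL_2(\mathbb C)$ [AM], [ALM]. However, $\mathcal W(p)$ is defined as a subalgebra of a lattice algebra, and there a maximal torus does have a current. The same is true of the Feigin–Tipunin algebras [FT].

We show that this is a general phenomenon. An *extension* of $V$ will mean a vertex operator algebra which contains $V$ and has the same conformal vector. A *torus* is an algebraic subgroup isomorphic to $(\mathbb C^\times)^l$.

**Theorem 1.** *Let $V$ be a simple $C_2$-cofinite vertex operator algebra and let $T\subset\mathrm{Aut}\,V$ be a torus. There is a simple $C_2$-cofinite extension $W$ of $V$, to which the action of $T$ extends, such that every element of $\mathrm{Lie}\,T$ acts on $W$ as $o(h)$ for some $T$-invariant $h\in W_1$.*

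In particular, every semisimple derivation of $V$ becomes inner in an extension which has finite length as a $V$-module. No rationality, self-duality or positivity of the grading is assumed.

Theorem 1 limits the amount of symmetry that $V$ can have. Let $\tilde c=c-24\lambda_{\min}$ be the effective central charge, where $\lambda_{\min}$ is the least of the lowest weights of the irreducible $V$-modules. The *rank* of $\mathrm{Aut}\,V$ is the dimension of a maximal torus.

**Theorem 2.** *Let $V$ be simple and $C_2$-cofinite, with $V_n=0$ for $n<0$. Then*
$$\mathrm{rank}\,\mathrm{Aut}\,V\le\tilde c .$$

**Theorem 3.** *If equality holds in Theorem 2, then $V$ has an extension which is a lattice algebra $V_L$, with $L$ even and positive definite of rank $\tilde c$. Its conformal vector is the standard one plus $L(-1)\eta$ for some $\eta\in\mathbb C\otimes L$. The standard torus of $V_L$ restricts to a maximal torus of $\mathrm{Aut}\,V$.*

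For strongly rational $V$, Dong and Mason [DM1] proved that the Lie rank of $V_1$ is at most $\tilde c$, and that lattice algebras are characterized by the equality of this rank with $\tilde c$ and $c$. The modified conformal vectors are those of [DM2]. Theorems 2 and 3 need neither rationality nor currents in $V$. Equality holds for $\mathcal W(p)$, where $\tilde c=1$. It also holds for the even part of $d$ pairs of symplectic fermions, where $\tilde c=d$ and the group is $Sp_{2d}(\mathbb C)/\{\pm1\}$ [Ab]. Thus the existence of free field realizations for these algebras is forced by their symmetry.

To prove Theorem 1 we fix a charge operator $D\in\mathrm{Lie}\,T$. Section 3 shows that the ground states of $L(0)-\mu D$ depend algebraically on the integer $\mu$. Section 4 uses this to find a non-nilpotent charged vector $y$ in a twist of $V$ by a lattice. In Section 5 we invert $y$. Its logarithmic derivative is a weight one element of the radical, and removing the lattice from this element leaves the current.

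Inverting a field is an old device for particular algebras [FMS], [Ad], and lattice twists of the triplet algebras appear in [CRW]. The polynomial interpolation in Section 5 is modelled on Mathieu's localization [Ma], and the algebras of Section 3 are variants of those in [Z], [DLM1]. We use [FLM], [DL] and [LL] for background.

## 2. Consequences of $C_2$-cofiniteness

We use the following standard facts [DL], [LL]. An irreducible module is spanned by the vectors $a_nv$, for any fixed $v\ne0$. If $V$ is simple, then $Y(a,z)b\ne0$ for non-zero $a,b\in V$, and $\ker L(-1)=\mathbb C\mathbf 1$. The Jacobi identity reads
$$\sum_{s\ge0}\binom ks(a_{r+s}b)_{k+l-s}=\sum_{s\ge0}(-1)^s\binom rs\big(a_{k+r-s}b_{l+s}-(-1)^rb_{l+r-s}a_{k+s}\big).\tag{2.1}$$

The next result is due to Gaberdiel and Neitzke [GN]. We need the version of Li [L2], which allows negative weights.

**Lemma 2.1.** *Let $V$ be a $\mathbb Z$-graded vertex algebra with weights bounded below, and let $U$ be a set of homogeneous vectors spanning $V$ modulo $C_2(V)$. Then $V$ is spanned by the vectors $u^1_{-n_1}\cdots u^k_{-n_k}\mathbf 1$ with $u^i\in U$ and $n_1>\dots>n_k\ge1$.*

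When $U$ is finite, such a monomial has weight at least $k^2/2-O(k)$. This has three consequences.

(a) Each weight space is finite-dimensional.

(b) For every $N$, the span of the $u_{-n}V$ with $u\in U$ and $n\ge N$ has finite codimension.

(c) Suppose that $V$ has a second $\mathbb Z$-grading, by charge, which is additive under all products. There are $\epsilon,C>0$ such that every non-zero vector of weight $n$ and charge $q$ satisfies $n\ge\epsilon q^2-C$.

The following lemma is known for algebras of CFT type [ABD].

**Lemma 2.2.** *An extension $W$ of a $C_2$-cofinite vertex operator algebra $V$ has finite length as a $V$-module and is $C_2$-cofinite.*

*Proof.* Zhu's algebra $A(V)$ is finite-dimensional [DLM2]. So the lowest weights of the non-zero subquotients of $W$ lie in a finite set, and $W$ has finite length. It remains to show that $M/C_2(M)$ is finite-dimensional for an irreducible $V$-module $M$, where $C_2(M)$ is spanned by the $a_{-2}M$.

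Fix a non-zero lowest weight vector $v\in M$. For $f$ in the graded dual of $M/C_2(M)$, put $\tilde f(b)=f(Y(b,1)v)$. If $\tilde f=0$, then replacing $b$ by $L(-1)^ib$ shows that the Laurent polynomial $f(Y(b,z)v)$ vanishes. Hence $f\mapsto\tilde f$ is injective. By (2.1) with $k=\mathrm{wt}\,u$ and $r=-n$,
$$\tilde f\Big(\sum_{s\ge0}\binom{\mathrm{wt}\,u}{s}u_{s-n}b\Big)=0\qquad(u\in U,\ n\ge\mathrm{wt}\,u+2).$$
By (b) and induction on the weight, $\tilde f$ is determined by its restriction to a fixed finite-dimensional space. ∎

**Lemma 2.3.** *Let $V$ be simple and $C_2$-cofinite.*

(i) *For $\rho\in V_0$, the operator $o(\rho)$ has a single eigenvalue $\varepsilon(\rho)$ on $V$. The function $\varepsilon$ is linear and vanishes on $L(-1)V_{-1}$.*

(ii) *The form $\langle u,v\rangle=\varepsilon(u_1v)$ on $V_1$ is symmetric, and $J_1(V)$ lies in its kernel.*

*Proof.* The operators $\rho_i$ with $i\ge0$ lower the weight, so $\mathrm{ad}\,\rho_{-1}$ acts nilpotently on each mode. The generalized eigenspaces of $\rho_{-1}=o(\rho)$ are therefore ideals, and there is only one.

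The commutative algebra $R=V/C_2(V)$ is finite-dimensional, and it is non-zero by Lemma 2.1. Every homomorphism $R\to\mathbb C$ kills the vectors of non-zero weight and agrees with $\varepsilon$ on $V_0$. Since $L(-1)V\subset C_2(V)$, this proves (i). Skew-symmetry then shows that the form is symmetric.

Let $h\in J_1(V)$. As $h_0=0$, the operator $h_1$ is a derivation of all products. It induces a derivation of $R$, which preserves the nilradical. Every $v\in V_1$ is nilpotent in $R$, hence so is $h_1v$, and $\varepsilon(h_1v)=0$. ∎

## 3. Ground states of large charge

In Sections 3–5, $V$ and $T$ are as in Theorem 1. Fix a primitive cocharacter of $T$, let $D$ be its generator, and let $V=\bigoplus_qV^q$ be the decomposition by *charge*, that is, by eigenvalues of $D$. Since $V$ is simple, the weights of $T$ form a group. Hence $V^q\ne0$ for every $q\in\mathbb Z$. In this section, homogeneous means homogeneous for both weight and charge.

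Let $\mu\ge0$ be an integer. By (c), $L(0)-\mu D$ has finite-dimensional eigenspaces and a least eigenvalue $E(\mu)$. Let $V(\mu,n)$ be the eigenspace for $E(\mu)+n$; its vectors have *level* $n$. For homogeneous $a$ of charge $q$, define operators $a[i]$, depending on $\mu$, by
$$z^{-\mu q}Y(a,z)=\sum_{i\in\mathbb Z}a[i]\,z^{i-\mathrm{wt}\,a}.\tag{3.1}$$
Then $a[i]$ raises the level by $i$. A *word* is a formal product $a^1[i_1]\cdots a^k[i_k]$. It has a degree $\sum i_j$ and a charge, and it acts on $V$ for every $\mu$.

Let $\mathcal A_n$ be the $\mathbb C[\mu]$-span of the words of degree zero in
$$\prod_{\mu\ge0}\mathrm{End}\big(V(\mu,0)\oplus\dots\oplus V(\mu,n)\big).$$
It is an algebra over $\mathbb C[\mu]$.

**Lemma 3.1.** *$\mathcal A_n$ is a finitely generated $\mathbb C[\mu]$-module. Each non-zero $V(\mu,n)$ is an irreducible $\mathcal A_n$-module, of dimension bounded independently of $\mu$.*

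*Proof.* Let $a$ have charge $q$. In (2.1) take $k=\mathrm{wt}\,a+n-\mu q$ and $r=-n-1-i$. The operators $a_{k+s}$ kill all levels $\le n$, so on those levels
$$\sum_{s\ge0}\binom{\mathrm{wt}\,a+n-\mu q}{s}(a_{r+s}b)[i+j]=\sum_{s\ge0}(-1)^s\binom rs\,a[i+s]\,b[j-s].\tag{3.2}$$
The coefficients are polynomials in $\mu$, and $b[j]$ acts as zero on those levels if $j<-n$. By induction on $j$, the product $a[i]b[j]$ acts there as a $\mathbb C[\mu]$-combination of operators $v[i+j]$. Apply this repeatedly to the two rightmost letters of a word. It follows that $\mathcal A_n$ is spanned by the $v[0]$.

Now take $i=-j\ge n+1$. The right side of (3.2) vanishes. So for $r\le-2n-2$, the operator $(a_rb)[0]$ is a $\mathbb C[\mu]$-combination of operators $v[0]$ with $v$ of smaller weight. Finite generation follows from (b).

Since $V$ is simple, $V(\mu,n)=\mathcal A_nv$ for every non-zero $v\in V(\mu,n)$. This gives the other assertions. ∎

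Suppose that vectors $v_\mu\in V(\mu,0)$ have been chosen, and let $X$ be a vector space. An *expression* is a finite formal sum $\sum f_ix_i\otimes\xi_i$, with $f_i\in\mathbb C[\mu]$, words $x_i$, and $\xi_i\in X$. Its *value* at $\mu$ is $\sum f_i(\mu)\,x_iv_\mu\otimes\xi_i\in V\otimes X$.

**Lemma 3.2.** *One can divide the sufficiently large integers $\mu$ into finitely many classes, and choose non-zero homogeneous $v_\mu\in V(\mu,0)$, with the following property. For each class and each finite list of expressions, the dimension of the span of their values attains its maximum over the class at all but finitely many members of the class.*

*Proof.* Choose a finite extension $K$ of $\mathbb C(\mu)$ such that $K\otimes\mathcal A_0$ modulo its radical is a product of matrix algebras over $K$. Let $\pi_i$ be the corresponding representations. Enlarging $K$, we may assume that the first basis vector of each $\pi_i$ is an eigenvector of $\omega[0]=L(0)$.

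By Lemma 3.1 there is a finitely generated $\mathbb C[\mu]$-subalgebra $\mathcal O\subset K$ such that
$$(\pi_i):\mathcal O\otimes_{\mathbb C[\mu]}\mathcal A_0\longrightarrow\prod_iM_{d_i}(\mathcal O)$$
is defined, is surjective, and has nilpotent kernel. These properties survive specialization at any point of the irreducible curve $\mathrm{Spec}\,\mathcal O$.

For each large $\mu$ choose a point $P_\mu$ of the curve above $\mu$. The irreducible module $V(\mu,0)$ is isomorphic to $\pi_i(P_\mu)$ for some $i$, and we let $i$ be the class of $\mu$. Let $v_\mu$ be the first basis vector. It is an eigenvector of both $L(0)$ and $L(0)-\mu D$, so it is homogeneous. Let $v_\mu^*$ be the first coordinate function, extended by zero on the higher levels.

Since $V$ is simple, the functionals $v\mapsto v_\mu^*(xv)$, with $x$ a word, separate the points of $V$. For words $x,x'$, the number $v_\mu^*(xx'v_\mu)$ is the value at $P_\mu$ of an element of $\mathcal O$ which depends only on $xx'$ and the class. So the dimension in question is the rank at $P_\mu$ of a fixed matrix over $\mathcal O$ with finitely many columns. A non-zero minor has only finitely many zeros. ∎

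The property in Lemma 3.2 persists if we subdivide the classes into finitely many parts or discard finitely many $\mu$. In particular we may assume that all classes are infinite. Let $w(\mu)$ and $q(\mu)$ be the weight and charge of $v_\mu$.

**Lemma 3.3.** *After such changes, there are rational numbers $\kappa>0$ and $\gamma$, and for each class rational numbers $b$ and $d$, such that on that class*
$$q(\mu)=\kappa\mu+\gamma+b,\qquad E(\mu)=-\tfrac12\kappa\mu^2-\gamma\mu+d .$$

*Proof.* We have $w(\mu)-\mu q(\mu)=E(\mu)\le0$. By (c), $q(\mu)=O(\mu)$ and $w(\mu)=O(\mu^2)$. Put $e(\mu)=q(\mu+1)-q(\mu)$. The minimality of $E(\mu)$ and $E(\mu+1)$ gives
$$\mu\,e(\mu)\le w(\mu+1)-w(\mu)\le(\mu+1)\,e(\mu).\tag{3.3}$$
In particular $e(\mu)\ge0$.

By Lemma 3.1, $\omega[0]$ is integral over $\mathbb C[\mu]$. So for large $\mu$ we have $w(\mu)=w_{i(\mu)}(\mu)$, where the $w_i$ are finitely many distinct Puiseux series, convergent at infinity. Form the directed graph of the pairs $i\to j$ that occur infinitely often as $(i(\mu),i(\mu+1))$. It is strongly connected, and it contains all the transitions for large $\mu$. For each vertex $i$, the series $w_i$ is real and is $O(\mu^2)$, because this holds along an unbounded sequence.

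For an edge $i\to j$, (3.3) gives $w_j(\mu+1)\ge w_i(\mu)$ for infinitely many $\mu$, hence for all large $\mu$. So $w_i-w_j$ is bounded above by a multiple of $\mu$. By strong connectivity, $w_i-w_j=O(\mu)$ for all vertices. Now (3.3) shows that $e(\mu)$ is bounded.

Consequently, for each edge there are integers $e_{ij}$ and $f_{ij}$ such that
$$w_j(\mu+1)-w_i(\mu)=e_{ij}\mu+f_{ij}\tag{3.4}$$
holds infinitely often, and therefore identically. By (3.3), $e(\mu)=e_{ij}$ whenever this transition occurs at a large $\mu$.

Sum (3.4) around a cycle of length $k$ through $i$. This shows that $w_i(\mu+k)-w_i(\mu)$ is a polynomial of degree at most one. A periodic Puiseux series is constant, so
$$w_i(\mu)=\tfrac12\kappa\mu^2+b_i\mu+d_i .$$
Here $\kappa$ does not depend on $i$. The coefficients are rational, since $w_i$ takes integer values at infinitely many integers. By (3.4), $e_{ij}=\kappa+b_j-b_i$. Hence $q(\mu)-\kappa\mu-b_{i(\mu)}$ is eventually a constant $\gamma$. Subdividing the classes according to $i(\mu)$ gives both formulas.

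Finally, all charges occur in $V$, so $E(\mu)/\mu\to-\infty$. This forces $\kappa>0$. ∎

Put
$$\varphi(q)=\frac{q^2-2\gamma q}{2\kappa}.$$
A vector of charge $q$ and weight $\varphi(q)+\Delta$ will be said to have *excess* $\Delta$. By Lemma 3.3, its level with respect to $\mu$ is
$$\Delta+\varphi(q-\kappa\mu)-d.\tag{3.5}$$
For large $q$ take $\mu=\lfloor q/\kappa\rfloor$. Then (3.5) differs from $\Delta$ by a bounded amount, and Lemma 3.1 gives the following.

**Corollary 3.4.** *There is an integer $m\ge0$ such that the excess is at least $-m$ on every $V^q$ with $q\ge0$. For each $\Delta$, the part of $V^q$ of excess at most $\Delta$ has dimension bounded independently of $q\ge0$.*

## 4. A non-nilpotent vector

Choose a positive integer $N$ with $N/\kappa\in2\mathbb Z$ and $\varphi(N\mathbb Z)\subset\mathbb Z$. Let $\Lambda=\mathbb Z\delta\oplus\mathbb Z\beta$ be the non-degenerate lattice with
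$$(\delta,\delta)=0,\qquad(\delta,\beta)=-N/\kappa,\qquad(\beta,\beta)=-N^2/\kappa .$$
Define $p:\Lambda\to\mathbb Z$ by $p(\delta)=1$ and $p(\beta)=N$. All inner products are even, so the lattice vertex algebra $V_\Lambda=\bigoplus_\lambda M(1)e^\lambda$ needs no cocycle. Consider the vertex subalgebra
$$A=\bigoplus_{\lambda\in\Lambda}A^\lambda\subset V\otimes V_\Lambda,\qquad A^\lambda=V^{p(\lambda)}\otimes M(1)e^\lambda .$$
The torus $T$ acts on the first factor.

Define the excess $\Delta$ of $a\otimes xe^\lambda$ to be the excess of $a$ plus the weight of $x\in M(1)$. For $u\in A^\lambda$ and $v\in A^\nu$ of definite excess,
$$\Delta(u_nv)=\Delta(u)+\Delta(v)-n-1-\theta(\lambda,\nu),\qquad\theta(\lambda,\nu)=(\lambda,\nu)+\frac{p(\lambda)p(\nu)}{\kappa}.\tag{4.1}$$
The lattice was chosen so that $\theta(\beta,\cdot)=0$. Hence $B=\bigoplus_{j\ge0}A^{j\beta}$ is a vertex algebra, $\mathbb Z$-graded by excess, with excess at least $-m$.

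Identify $A^{j\beta}$ with $V^{jN}\otimes M(1)$. Consider a family of vectors in $A^{j(\mu)\beta}$, where $\mu$ runs through part of one class. Call it *algebraic* if $j(\mu)N/\kappa-\mu$ is constant and the vectors are the values of one expression with $X=M(1)$.

*Each mode of a fixed vector $a\otimes xe^\lambda\in B$ carries algebraic families to algebraic families.* Indeed, $Y(xe^\lambda,z)$ on $M(1)e^{j\beta}$ depends on $j$ in only two ways. It depends polynomially on $j$ through the Heisenberg zero modes, and it contains the factor $z^{(\lambda,j\beta)}$. This factor is a fixed power of $z$ times $z^{-\mu p(\lambda)}$, so it combines with $Y(a,z)$ as in (3.1). The resulting sums are finite, uniformly in $\mu$, because the values of an expression have bounded level and bounded weight in $M(1)$.

**Lemma 4.1.** *For $j$ in an infinite set of positive integers there are vectors $F_j\in A^{j\beta}$ of excess zero with the following property. If $u$ is a non-zero vector of some $A^{i\beta}$ with $i\ge0$, then $u_{-1}F_j\ne0$ for all but finitely many $j$.*

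*Proof.* Choose an infinite subset of one class whose members are congruent modulo $N/\kappa$, and let $\mu_0$ be its least member. Since $V$ is simple, $\mathbf 1=xv_{\mu_0}$ for some linear combination $x$ of words with a common degree and a common charge.

For $\mu$ in the subset, let $x$ act with parameter $\mu$. By Lemma 3.3, $xv_\mu$ has charge $q=\kappa(\mu-\mu_0)$, which equals $jN$ for an integer $j\ge0$. Both its level and $q-\kappa\mu$ are independent of $\mu$. By (3.5) its excess is also independent of $\mu$, so it is zero.

Put $F_j=xv_\mu\otimes e^{j\beta}$, so that $F_0$ is the vacuum. The family $u_{-1}F_j$ is algebraic, and its value at $\mu_0$ is $u\ne0$. Now apply Lemma 3.2. ∎

**Proposition 4.2.** *For some $j>0$ there is a $T$-eigenvector $y\in A^{j\beta}$ of excess zero such that $(y_{-1})^n\mathbf 1\ne0$ for all $n$.*

*Proof.* Suppose not. Let $Z_j$ be the part of $A^{j\beta}$ of excess at most zero, and put $Z=\bigoplus_{j>0}Z_j$. By Corollary 3.4, $\dim Z_j\le C$ for a constant $C$. For $u\in B$, let $\bar u_n:Z\to Z$ be $u_n$ followed by the projection that discards positive excess.

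Let $\mathcal Y\subset Z$ be a finite set of vectors of excess zero, each lying in one $Z_j$. Let $\mathcal S$ be the set of non-zero operators $\bar u_n$ with $u\in\mathcal Y$. It is finite. Define the *depth* of $v\in Z$ to be the least $n$ such that all products of $n$ elements of $\mathcal S$ kill $v$.

*Step 1. Every $v\in Z$ has finite depth.* Split $v$ and the members of $\mathcal Y$ into components homogeneous for $j$, for $T$ and for the excess. Close the resulting set under the products $a_nb$ with $n\ge0$. By (4.1), an iterated product with more than $m$ such operations vanishes, so the closure is finite.

The closure strongly generates a graded vertex subalgebra $B'$ of $B$, so it generates the commutative algebra $B'/C_2(B')$. Each generator is nilpotent there. For negative excess this follows from the lower bound $-m$, and for excess zero it is our assumption. Thus $B'$ is $C_2$-cofinite, and $B'\cap Z$ is finite-dimensional by (a). The operators in $\mathcal S$ preserve $B'\cap Z$ and raise $j$, so long products of them kill $v$.

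*Step 2. Let $n_0$ be $C$ times the number of classes. For large $j$, every vector of $Z_j$ has depth at most $n_0$.* Put $\mu=jN/\kappa$. On a given class, $jN-q(\mu)$ is constant, and by (3.5) excess $\Delta$ in $V^{jN}$ corresponds to level $\Delta-d$. So on this class $Z_j$ is spanned by a fixed set of algebraic families, each of constant excess. Since $\dim Z_j\le C$, Lemma 3.2 shows that finitely many of them span $Z_j$ for almost all $j$ in the class.

Let $K_n(j)\subset Z_j$ be the space of vectors of depth at most $n$. Apply Lemma 3.2 to these finitely many families, and also to the tuples of their images under all products of $n$ elements of $\mathcal S$. It follows that there is a $j_0$ such that, for $j\ge j_0$ and $n\le n_0+1$, the number $\dim K_n(j)$ depends only on $n$ and the class.

For each class, $\dim K_n(j)>\dim K_{n-1}(j)$ holds for at most $C$ values of $n$. Hence at most $n_0$ of the depths $1,\dots,n_0+1$ occur in the spaces $Z_j$ with $j\ge j_0$. But a vector of finite depth $n>1$ is carried by some element of $\mathcal S$ to a vector of depth $n-1$ with larger $j$. So a vector of depth greater than $n_0$ in one of these spaces would produce all $n_0+1$ depths. This proves Step 2.

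*Step 3.* The number $n_0$ does not depend on $\mathcal Y$. By Lemma 4.1 we can choose $j_1,j_2,\dots$ successively so that the vectors
$$u^1=F_{j_1},\qquad u^{k+1}=(u^k)_{-1}F_{j_{k+1}}$$
are all non-zero. They have excess zero. Take $\mathcal Y=\{F_{j_1},\dots,F_{j_{n_0}}\}$.

If $a\in B$ has excess zero, then $a_i$ lowers the excess for $i\ge0$ and does not lower it for $i<0$. So in
$$(a_{-1}b)_n=\sum_{i<0}a_ib_{n-1-i}+\sum_{i\ge0}b_{n-1-i}a_i$$
we may put a bar on every operator. By induction, each $\overline{u^k}_n$ is a sum of products of $k$ elements of $\mathcal S$. By Step 2, $(u^{n_0})_{-1}F_j=0$ for all large $j$. This contradicts Lemma 4.1. ∎

## 5. Theorem 1

Let $y\in A^\alpha$ be the vector of Proposition 4.2, so that $\alpha$ is a positive multiple of $\beta$. Put
$$S=y_{-1},\qquad\widehat A=\mathbb C[S,S^{-1}]\otimes_{\mathbb C[S]}A .$$
The image of $\mathbf 1$ in $\widehat A$ is non-zero. The space $\widehat A$ is graded by $\Lambda$, by the characters of $T$, and by excess.

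The part of $\widehat A^\lambda$ of a given excess is the direct limit of the corresponding parts of $A^{\lambda+s\alpha}$ as $s\to\infty$. By Corollary 3.4 it is finite-dimensional, and it is zero if the excess is less than $-m$.

**Lemma 5.1.** *$\widehat A$ is a vertex algebra, and $A\to\widehat A$ is a homomorphism. For $u,v\in\widehat A$ and $n\in\mathbb Z$,*
$$S^{-r-s}\big((S^ru)_nS^sv\big)\ \text{ is a polynomial function of }(r,s)\in\mathbb Z^2.\tag{5.1}$$

*Proof.* Each $y_i$ with $i\ge0$ raises the charge and lowers the excess, while $S$ preserves the excess. So, for fixed $b\in A$, all sufficiently long products of such $y_i$ kill $S^sb$, uniformly in $s\ge0$.

In particular, if $X$ is a mode, the iterated commutators $X^{(i)}=[\cdots[X,S],\dots,S]$ vanish for large $i$. The formula
$$XS^s=\sum_i\binom siS^{s-i}X^{(i)},$$
valid on $A$ for $s\ge0$, extends $X$ to $\widehat A$. Let $\mathcal E$ be the algebra of operators on $\widehat A$ generated by the modes and $S^{\pm1}$. For $X\in\mathcal E$, the conjugate $S^{-s}XS^s$ is polynomial in $s$.

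Write $Y(y,z)=y_+(z)+y_-(z)$, where $y_+(z)=S+O(z)$ contains the modes of negative index. For $r\ge0$ put $G(r,z)=S^{-r}y_+(z)^r$. Then
$$G(r+1,z)-G(r,z)=S^{-r-1}\big(y_+(z)-S\big)S^r\,G(r,z).$$
By induction on the power of $z$, each coefficient of $G(r,z)$ is a polynomial in $r$ with coefficients in $\mathcal E$.

For $a,b\in A$ and $r,s\ge0$, the formula for normally ordered products gives
$$Y(S^ra,z)S^sb=\sum_i\binom ri\,y_+(z)^{r-i}\,Y(a,z)\,y_-(z)^iS^sb .$$
By (4.1) and the lower bound on the excess, the range of $i$ and the orders of all poles are bounded independently of $r$ and $s$. Hence the image of $S^{-r-s}\big((S^ra)_nS^sb\big)$ in $\widehat A$ is a polynomial $P_n^{a,b}(r,s)$ for $r,s\ge0$.

For arbitrary integers $r,s$, define
$$(S^ra)_n(S^sb)=S^{r+s}P_n^{a,b}(r,s).$$
This is well defined, because $P_n^{Sa,b}(r,s)=SP_n^{a,b}(r+1,s)$, and similarly for $b$. The products respect the gradings and satisfy (5.1) and (4.1). By (4.1), $(S^ra)_nS^sb=0$ for large $n$, uniformly in $r$ and $s$.

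Now apply (2.1), or a vacuum axiom, to vectors $S^ra$, $S^sb$, $S^tc$, and remove the total power of $S$. The result is an identity between polynomials in the exponents. It holds when the exponents are non-negative, so it holds always. ∎

We shall use this last argument several more times, and refer to it as *interpolation*.

Next we remove the lattice, following [DL]. Let $\mathfrak a=\mathbb C\otimes\Lambda$, and let $\omega^{\mathfrak a}$ be the standard conformal vector of $M(1)$. Interpolation gives the following facts about $\widehat A$:

- The translation operator is $\partial=\omega_0+\omega^{\mathfrak a}_0$.
- For $x\in\mathfrak a$, the operator $x_0$ acts on $\widehat A^\lambda$ as $(x,\lambda)$.
- $\omega_1+\omega^{\mathfrak a}_1$ acts on the part of $\widehat A^\lambda$ of excess $\Delta$ as $\Delta+\varphi(p(\lambda))+\frac12(\lambda,\lambda)$.

Let $\Omega^\lambda\subset\widehat A^\lambda$ be the space killed by all $x_n$ with $x\in\mathfrak a$ and $n>0$. The excess is bounded below, so $\widehat A^\lambda=\Omega^\lambda\otimes M(1)e^\lambda$ by [FLM, Theorem 1.7.3]. For $u\in\Omega^\lambda$ we have $[x_n,Y(u,z)]=(x,\lambda)z^nY(u,z)$, and therefore
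$$Y(u,z)=Z(u,z)\otimes Y(e^\lambda,z)$$
for a field $Z(u,z)$ on $\Omega=\bigoplus_\lambda\Omega^\lambda$.

Take matrix coefficients between lowest vectors of the Fock spaces. Since all inner products in $\Lambda$ are even, the locality of the fields $Y(u,z)$ implies that of the fields $Z(u,z)$. Also $Z(u,z)\mathbf 1=u+O(z)$ and $[\omega_0,Z(u,z)]=\frac d{dz}Z(u,z)$. So $\Omega$ is a vertex algebra, and so is
$$W'=\bigoplus_{q\in\mathbb Z}\Omega^{q\delta}.$$

The map sending $a\in V^q$ to $a\otimes e^{q\delta}$ is a $T$-equivariant homomorphism $V\to W'$. It is injective, because $V$ is simple and $\mathbf 1\ne0$ in $W'$. On the part of $\Omega^{q\delta}$ of excess $\Delta$, the operator $\omega_1$ acts as $\varphi(q)+\Delta$, which is an integer by the choice of $N$. These parts are finite-dimensional, $\Delta\ge-m$, and $\varphi(q)\to\infty$ as $q\to\pm\infty$. Hence $W'$ is an extension of $V$. The generator $D$ acts on $\Omega^{q\delta}$ as $q$.

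**Proposition 5.2.** *There is a simple $C_2$-cofinite extension $W$ of $V$, with an action of $T$ extending that on $V$, such that:*

(i) *some $T$-invariant $h\in W_1$ satisfies $o(h)=D$ and $\langle h,h\rangle=\kappa$;*

(ii) *if $u\in V_1$ is $T$-invariant and $o(u)$ acts on $V$ as an element of $\mathrm{Lie}\,T$, then it acts on $W$ as the same element.*

*Proof.* We first work in $W'$. There (ii) follows by interpolation, since the $T$-weight of $S^sa$ is an affine function of $s$.

Call a family $v(s)\in\widehat A$, $s\in\mathbb Z$, *regular* if $S^{-s}v(s)$ is polynomial in $s$. If moreover $v(0)=0$, let $v'$ be the linear coefficient of this polynomial. By (5.1), for every fixed $a\in\widehat A$ we then have
$$(a_nv)'=a_nv',\qquad(v_na)'=(v')_na .\tag{5.2}$$

Let $f(s)$ be the projection of $S^s\mathbf 1$ to $\Omega^{s\alpha}$ along the Heisenberg descendants. On vectors of excess zero, only weights $\le m$ of $M(1)$ occur. So this projection is given by a fixed polynomial in the Heisenberg modes. Hence $f$ is regular, and $f(0)=\mathbf 1$. We have
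$$\partial f(s)=\omega_0f(s)+s\,\alpha_{-1}f(s),$$
and all three terms vanish at $s=0$. Put $g=(\omega_0f)'$. Then
$$(\partial f)'=g+\alpha_{-1}\mathbf 1 .$$
By (5.2), $g$ is killed by the positive Heisenberg modes. Thus $g$ is a $T$-invariant vector of $\Omega^0$ of weight one.

The operator $(\partial f(s))_0$ is zero for every $s$. By (5.2), $(\partial f)'$ lies in the radical of $\widehat A$. Therefore $g_0=-\alpha_0$, and this acts on $\widehat A^\lambda$ as $p(\alpha)p(\lambda)/\kappa$. So $h=\kappa g/p(\alpha)$ satisfies $o(h)=D$ on $W'$.

Furthermore,
$$h_1\omega_0f(s)=\omega_0h_1f(s)+h_0f(s)=\omega_0h_1f(s)+s\,p(\alpha)f(s).$$
Since $h_1f(0)=0$, taking linear coefficients gives $h_1h\in\kappa\mathbf 1+L(-1)W'$.

By Lemma 2.2, $W'$ is $C_2$-cofinite and has finite length. Distinct maximal ideals have quotients that are non-isomorphic as $W'$-modules, so there are only finitely many. The divisible group $T$ therefore preserves each of them. Let $W$ be the quotient by one of them. The simple algebra $V$ embeds in $W$, and Lemma 2.3 gives $\langle h,h\rangle=\kappa$. ∎

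To prove Theorem 1, choose a basis of the cocharacter lattice of $T$ and apply Proposition 5.2 once for each basis element, each time to the algebra obtained at the previous step. By (ii), the currents found earlier continue to generate their cocharacters. This completes the proof of Theorem 1. ∎

## 6. Theorems 2 and 3

Let $T$ be a maximal torus of $\mathrm{Aut}\,V$, of dimension $l$, and let $W$ be as in Theorem 1. Write $W^T$ for the fixed subalgebra. Choose a subspace $\mathfrak h\subset W_1^T$ which $o$ maps isomorphically onto $\mathrm{Lie}\,T$.

**Lemma 6.1.** *The form $\langle\ ,\ \rangle$ on $\mathfrak h$ is rational and positive definite on the cocharacter lattice.*

*Proof.* Let $u\in\mathfrak h$ correspond to a primitive cocharacter, and apply Proposition 5.2 to $W$ and this cocharacter. In the resulting extension $u-h$ lies in the radical. By Lemma 2.3, $\langle u,u\rangle=\langle h,h\rangle$, which is positive and rational. A rational quadratic form which is positive on all non-zero lattice vectors is positive definite. ∎

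Since $W$ may have negative weights, we do not know that $\mathfrak h$ generates a Heisenberg algebra. The next lemma is a substitute. Let $\mathcal B$ be the subalgebra generated by
$$P=\mathbb C\omega+\mathfrak h+\bigoplus_{n\le0}W_n^T ,$$
and let $M_{\mathfrak h}(1)$ be the Heisenberg vertex algebra of $(\mathfrak h,\langle\ ,\ \rangle)$, with standard conformal vector $\omega^{\mathfrak h}$.

**Lemma 6.2.** *Let $M$ be an irreducible subquotient of the $\mathcal B$-module $W^T$. The quotient of $\mathcal B$ which acts faithfully on $M$ is $M_{\mathfrak h}(1)\otimes\mathcal V$. Here $\mathcal V$ is generated by*
$$\omega'=\omega-\omega^{\mathfrak h}-L(-1)\eta$$
*for some $\eta\in\mathfrak h$, and $\omega'$ is either zero or a Virasoro vector.*

*Proof.* The zero modes of $\mathfrak h$ vanish on $W^T$. It follows that the modes of $P$ span a graded Lie algebra $\mathfrak g$ of operators on $W^T$. Its degree zero part is nilpotent, because $L(0)$ is central in it and brackets with vectors of non-positive weight lower the weight. So the lowest weight space of $M$ is a line $\mathbb Cv$.

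If $\rho\in W_0^T$, then $o(\rho)v=\varepsilon(\rho)v$ by Lemma 2.3. If $\xi\in W^T$ has negative weight, then its $n$-th power under Zhu's product has all its components in weights $\le-n$. So $\xi$ is nilpotent in Zhu's algebra, and $o(\xi)v=0$.

The modes of all such $\xi$ and of all $\rho-\varepsilon(\rho)\mathbf 1$ span a graded ideal $\mathfrak i$ of $\mathfrak g$, whose degree zero part kills $v$. Hence the submodule $\mathfrak iM$ does not contain $v$, and it is zero.

The faithful quotient is therefore generated by $\omega$ and $\mathfrak h$. In it, $\mathfrak h$ satisfies the Heisenberg relations for the non-degenerate form of Lemma 6.1, the vectors $L(1)h$ are scalars, and $L(n)h=0$ for $n\ge2$. Choose $\eta$ with $-2\langle\eta,h\rangle=\varepsilon(L(1)h)$ for all $h\in\mathfrak h$. Then $\omega'$ commutes with $\mathfrak h$, and the lemma follows. ∎

For a graded space $M$ and $t>0$, put $\mathrm{ch}\,M=\sum_n\dim M_n\,e^{-nt}$. We use the following consequence of Miyamoto's theorem [Mi]. Let $V$ be $C_2$-cofinite with no negative weights. Then $c$ and the lowest weights $\lambda$ of the irreducible modules are rational. The character of an irreducible module, evaluated at $-1/\tau$, is a finite sum of terms $\tau^je^{2\pi i\tau(\lambda-c/24)}F(e^{2\pi i\tau})$, with $F$ holomorphic on the unit disc.

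Since $W$ has finite length over $V$, it follows that for some $k$
$$\mathrm{ch}\,W=O\big(t^{-k}e^{\pi^2\tilde c/6t}\big)\qquad(t\to0).\tag{6.1}$$
On the other hand, Lemma 6.2 gives
$$\mathrm{ch}\,W\ \ge\ \mathrm{ch}\,M_{\mathfrak h}(1)\cdot\mathrm{ch}\,\mathcal V,\qquad\mathrm{ch}\,M_{\mathfrak h}(1)\sim(t/2\pi)^{l/2}e^{\pi^2l/6t}.\tag{6.2}$$
Hence $l\le\tilde c$, which is Theorem 2. ∎

To prove Theorem 3, suppose that $l=\tilde c$. By (6.1) and (6.2), $\mathrm{ch}\,\mathcal V$ grows at most like a power of $1/t$. A non-zero Virasoro vector generates either a universal Virasoro algebra or a minimal model with $c\ne0$, and these have characters growing exponentially in $1/t$ [IK]. So $\omega'=0$ for every $M$ in Lemma 6.2. Each such $M$ is therefore isomorphic to $M_{\mathfrak h}(1)$ and has lowest weight zero. It follows that $W^T$ has no negative weights, and that
$$\mathrm{ch}\,W^T=\dim W_0^T\cdot\mathrm{ch}\,M_{\mathfrak h}(1).\tag{6.3}$$

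For $h,h'\in\mathfrak h$ we now have $h_nh'=0$ for $n=0$ and for $n\ge2$. Skew-symmetry gives $L(-1)h_1h'=0$, so $h_1h'=\langle h,h'\rangle\mathbf 1$. Thus $\mathfrak h$ generates a Heisenberg algebra in $W$, and it lies in the radical of $W^T$. As in [DLMM, Proposition 4.2], $W^T$ is the tensor product of $M_{\mathfrak h}(1)$ and its commutant.

By (6.3) the commutant lies in weight zero. It is then killed by $L(-1)$, so it equals $\mathbb C\mathbf 1$. Hence $W^T=M_{\mathfrak h}(1)$ and $\omega=\omega^{\mathfrak h}+L(-1)\eta$.

Let $L$ be the character lattice of $T$, with the form dual to that of Lemma 6.1. Since $W$ is simple, every $\chi\in L$ occurs in $W$, and its weight space is an irreducible $W^T$-module. This module is the Fock module with highest weight $\chi$. A simple vertex algebra with such a decomposition is the lattice algebra $V_L$, and $L$ is even [LX], [DM1]. This proves Theorem 3. ∎

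We end with three remarks.

First, suppose that $V$ is simple, $C_2$-cofinite, self-dual and of CFT type. Then the form on $V_1$ is non-degenerate [L1], so Lemma 2.3 gives $J_1(V)=0$. The main theorem of [DLMM] then reads $J(V)=(L(0)+L(-1))V$.

Second, suppose that $V$ is a direct summand of the $V$-module $W$ of Theorem 1. By skew-symmetry, the projection of a current to $V$ has the same zero mode on $V$. For rational $V$ this recovers the case of semisimple derivations in Han's theorem. It also shows that a semisimple outer derivation always forces a non-split extension.

Third, our method needs a charge grading, so it does not apply to nilpotent derivations. We do not know whether these also become inner in some $C_2$-cofinite extension.
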